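\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\widehat h}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for topologically free Hilbert bimodules]{A short proof of the uniqueness theorem for topologically free Hilbert bimodules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kwa\'sniewski proved that if a Hilbert bimodule $X$ over a $C^*$-algebra $A$ acts topologically freely on the spectrum of $A$, then a representation of $A\rtimes_X\Z$ is faithful as soon as it is faithful on $A$. We give an elementary proof which uses no conditional expectation, gauge action or amenability. The Pythagorean theorem shows that the representation is isometric up to a factor linear in the degree, and taking powers removes this factor.
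\end{abstract}

\maketitle

\section*{Introduction}

When a group acts with sufficiently few fixed points on the spectrum of a $C^*$-algebra, every non-zero ideal of the reduced crossed product meets that algebra. Results of this kind were obtained by O'Donovan \cite{OD} for a single automorphism, by Archbold and Spielberg \cite{AS} for discrete groups (see also \cite{AL}), and by Exel, Laca and Quigg \cite{ELQ} and Lebedev \cite{Leb} for partial actions. Kwa\'sniewski \cite[Thm.~2.2]{Kw} established the corresponding theorem for the crossed product $A\rtimes_X\Z$ by an arbitrary Hilbert bimodule $X$. It was then extended to Fell bundles by B.~Abadie and F.~Abadie \cite{AA}, and to inverse semigroup actions by Kwa\'sniewski and Meyer \cite{KM}, who argue through aperiodicity and excision of states.

The most direct proofs known to us are those of \cite{Kw} and \cite[Sect.~3]{AA}. Both realize $A\rtimes_X\Z$ as the algebra of a Fell bundle, and both have two parts. The first part shows that $\|E(b)\|\le\|\rho(b)\|$, where $\rho$ is a representation faithful on $A$ and $E$ is the canonical conditional expectation onto $A$. The second part, which is quoted from the literature, is the faithfulness of $E$ on the \emph{universal} algebra. It rests on averaging over the gauge action or on the amenability of Fell bundles over $\Z$.

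In this note we do without $E$, and so without the second part. If $b=\sum_{|k|\le n}b_k$ with $b_k$ homogeneous of degree $k$, the Pythagorean theorem gives $\|b_k\|\le\|\rho(b)\|$ for all $k$. Hence
$$
\|b\|\le(2n+1)\|\rho(b)\|,
$$
and applying this to $(b^*b)^m$ for large $m$ replaces $2n+1$ by $1$. The first part becomes shorter as well. We induce representations one step at a time and test norms on a dense subset of the spectrum. As a result the tensor powers of $X$, the Fell bundle with its dual partial action, the factorization of elements of the fibres with the ensuing case distinction, and the semicontinuity argument are all unnecessary.

Both ideas in the proof have a history. Extending an irreducible representation and observing that it is orthogonal to its translates is the method of \cite{AS,AL}. Our Lemma~\ref{orthogonality} is a version of \cite[Lem.~1.3]{Kw} and \cite[Prop.~3.1]{AA}, and is proved here in full. Removing a slowly growing constant by taking powers is a classical device in the study of spectral radii in group algebras, see Hulanicki \cite{Hul} and, for Fell bundles, Flores \cite[Sect.~6]{Flo}. Our contribution is to combine the two, so that the norm of $b$ is compared directly with that of $\rho(b)$.

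\subsubsection*{Conventions}
Ideals are closed and two-sided, and inner products of Hilbert spaces are linear in the second variable. The class of an irreducible representation $\pi$ in the spectrum $\widehat A$ is written $[\pi]$. No separability or unitality is assumed. Apart from Schur's lemma we use two textbook facts.
\begin{itemize}
\item[(E)] If $\pi$ is a representation on $K$ of a $C^*$-subalgebra $D$ of a $C^*$-algebra $C$, then there is a representation $\sigma$ of $C$ on a Hilbert space $H\supset K$ with $\sigma(d)|_K=\pi(d)$ for all $d\in D$ \cite[2.10.2]{Dix}.
\item[(D)] If $S$ is dense in $\widehat A$, then $\|a\|=\sup_{[\pi]\in S}\|\pi(a)\|$ for all $a\in A$. Indeed, density in the hull-kernel topology means that $\bigoplus_{[\pi]\in S}\pi$ is faithful, hence isometric.
\end{itemize}

\section{Hilbert bimodules, the dual map and the grading of the crossed product}

Throughout, $X$ is a Hilbert bimodule over a $C^*$-algebra $A$. Thus it is a left and a right Hilbert $A$-module whose inner products satisfy $\langle x,y\rangle_L\,z=x\,\langle y,z\rangle_R$. Let $I_L$ and $I_R$ be the ideals of $A$ generated by the values of the two inner products.

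For an irreducible representation $\pi$ of $A$ on $K$, let $X\otimes_\pi K$ be the Hilbert space obtained from the algebraic tensor product of $X$ and $K$ with the form
$$
\langle x\otimes\xi,\,y\otimes\eta\rangle=\langle\xi,\pi(\langle x,y\rangle_R)\eta\rangle .
$$
The algebra $A$ acts on it by $a(x\otimes\xi)=ax\otimes\xi$. If $\pi(I_R)=0$, this space is zero. Otherwise the action is irreducible, and we denote its class by $\h[\pi]$. This defines a homeomorphism $\h$ between the open subsets $\widehat{I_R}$ and $\widehat{I_L}$ of $\widehat A$, see \cite[Sect.~3.3]{RW}.

\begin{definition}
Following \cite{Kw}, we call $\h$ the \emph{partial homeomorphism dual to} $X$. For $k\ge1$ we let $F_k\subset\widehat A$ be the set of points that lie in the domain of $\h^k$ and are fixed by $\h^k$.
\end{definition}

A \emph{covariant representation} $(\pi_A,\pi_X)$ consists of a representation $\pi_A$ of $A$ and a linear map $\pi_X$ from $X$ to the operators on the same Hilbert space, under which both module actions become operator products and
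$$
\pi_A(\langle x,y\rangle_R)=\pi_X(x)^*\pi_X(y),\qquad
\pi_A(\langle x,y\rangle_L)=\pi_X(x)\pi_X(y)^*.
$$
It is \emph{faithful} if $\pi_A$ is faithful. The \emph{crossed product} $B=A\rtimes_X\Z$ of \cite{AEE} is the $C^*$-algebra generated by a universal covariant pair, and $\pi_A\rtimes\pi_X$ denotes the representation of $B$ determined by $(\pi_A,\pi_X)$. As usual we identify $A$ and $X$ with their copies in $B$. Then
\begin{equation}\label{relations}
ax,\ xa\in X,\qquad x^*y=\langle x,y\rangle_R\in A,\qquad xy^*=\langle x,y\rangle_L\in A
\end{equation}
for $a\in A$ and $x,y\in X$. Put $B_0=A$. For $k\ge1$ let $B_k$ be the linear span of the products $x_1\cdots x_k$ with $x_i\in X$, and put $B_{-k}=B_k^*$. Finally, let
$$
P_n=B_{-n}+\dots+B_n,\qquad n\ge1 .
$$

\begin{lemma}\label{grading}
We have $B_jB_k\subset B_{j+k}$ for all $j,k\in\Z$. Consequently $P_n^*=P_n$, $P_nP_m\subset P_{n+m}$, and $\bigcup_nP_n$ is dense in $B$.
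\end{lemma}

\begin{proof}
Give letters from $X$, $A$ and $X^*$ the degrees $1$, $0$ and $-1$. By \eqref{relations}, two adjacent letters of a word can be merged without changing the total degree, unless both come from $X$ or both come from $X^*$. So every word of total degree $k$ reduces to an element of $B_k$. This proves the first claim, and the rest follows because $A$ and $X$ generate $B$.
\end{proof}

The dual map enters the proof only through the next lemma.

\begin{lemma}\label{orthogonality}
Let $\nu$ be a representation of $B$, and let $K$ be a closed $\nu(A)$-invariant subspace on which $A$ acts by an irreducible representation $\pi$. If $k\ge1$ and $[\pi]\notin F_k$, then $\nu(B_k)K\perp K$.
\end{lemma}

\begin{proof}
Let $K_j$ be the closed span of $\nu(B_j)K$. By \eqref{relations}, the map $x\otimes\xi\mapsto\nu(x)\xi$ preserves inner products and intertwines the actions of $A$, so it identifies $X\otimes_\pi K$ with $K_1$. Thus $K_1$ is zero or carries an irreducible representation of $A$ of class $\h[\pi]$. Repeating this with $K_1,K_2,\dots$ in place of $K$, we find that $K_k$ is zero or carries an irreducible representation of class $\h^k[\pi]\ne[\pi]$. The orthogonal projection onto $K$ commutes with $\nu(A)$, so by Schur's lemma it vanishes on $K_k$.
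\end{proof}

\section{The uniqueness theorem and its consequences}

\begin{definition}
The partial homeomorphism $\h$ is \emph{topologically free} if each of the sets $F_k$, $k\ge1$, has empty interior in $\widehat A$.
\end{definition}

\begin{theorem}[Kwa\'sniewski]\label{main}
Suppose that $\h$ is topologically free, and let $(\pi_A,\pi_X)$ be a faithful covariant representation. Then the representation $\pi_A\rtimes\pi_X$ of $A\rtimes_X\Z$ is faithful.
\end{theorem}

\begin{corollary}\label{ideals}
If $\h$ is topologically free, then $J\cap A\neq\{0\}$ for every non-zero ideal $J$ of $A\rtimes_X\Z$.
\end{corollary}

\begin{proof}
If $J\cap A=\{0\}$, then a representation with kernel $J$ restricts to a faithful covariant representation. Hence $J=\{0\}$ by Theorem~\ref{main}.
\end{proof}

A description of the ideal lattice of $A\rtimes_X\Z$ and a simplicity criterion are deduced from Theorem~\ref{main} in \cite[Sect.~2]{Kw}. Remark~\ref{relative} below shows that our argument also yields the main step of that deduction directly.

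\section{Proof of Theorem \ref{main}}

Assume that $\h$ is topologically free and that $\rho=\pi_A\rtimes\pi_X$ is faithful on $A$.

\begin{lemma}\label{coefficients}
If $n\ge1$ and $b=\sum_{|k|\le n}b_k$ with $b_k\in B_k$, then $\|b_k\|\le\|\rho(b)\|$ for every $k$.
\end{lemma}

\begin{proof}
The set $S=\widehat A\setminus F_{(2n)!}$ is dense in $\widehat A$. It is disjoint from $F_1,\dots,F_{2n}$, since these sets are contained in $F_{(2n)!}$. Let $[\pi]\in S$, with $\pi$ acting on $K$. Apply (E) to $A\cong\rho(A)\subset\rho(B)$ and compose the resulting representation with $\rho$. We obtain a representation $\nu$ of $B$ such that $\nu(a)|_K=\pi(a)$ for $a\in A$, and $\|\nu(b)\|\le\|\rho(b)\|$.

Let $\xi\in K$ be a unit vector. For $-n\le j<k\le n$ we have $b_j^*b_k\in B_{k-j}$ and $1\le k-j\le 2n$, so Lemma~\ref{orthogonality} gives
$$
\langle\nu(b_j)\xi,\nu(b_k)\xi\rangle=\langle\xi,\nu(b_j^*b_k)\xi\rangle=0 .
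$$
Thus $\nu(b)\xi$ is the orthogonal sum of the vectors $\nu(b_k)\xi$. As $b_k^*b_k\in A$, the Pythagorean theorem yields
\begin{equation}\label{pythagoras}
\langle\xi,\pi(b_k^*b_k)\xi\rangle=\|\nu(b_k)\xi\|^2\le\|\nu(b)\xi\|^2\le\|\rho(b)\|^2 .
\end{equation}
Taking the supremum over $\xi$ and over $[\pi]\in S$, we get $\|b_k^*b_k\|\le\|\rho(b)\|^2$ by (D).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma~\ref{coefficients} and the triangle inequality,
$$
\|b\|\le(2n+1)\|\rho(b)\|\qquad\text{for all } n\ge1 \text{ and } b\in P_n .
$$
Fix $b\in P_n$ and apply this to $(b^*b)^m\in P_{2nm}$. By the $C^*$-identity,
$$
\|b\|^{2m}=\|(b^*b)^m\|\le(4nm+1)\,\|\rho((b^*b)^m)\|=(4nm+1)\,\|\rho(b)\|^{2m}.
$$
Taking $2m$-th roots and letting $m\to\infty$ gives $\|b\|\le\|\rho(b)\|$. Since $\bigcup_nP_n$ is dense, this inequality holds on all of $B$, and so $\rho$ is faithful.
\end{proof}

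\begin{remark}\label{relative}
The proof does not use the universal property of $B$, so it applies to quotients as it stands. Let $J$ be an ideal of $B$, put $I=J\cap A$, and let $Z\subset\widehat A$ be the spectrum of $A/I$. In place of topological freeness, assume that $Z\setminus F_k$ is dense in $Z$ for every $k\ge1$. Then $J$ equals the ideal $J_0\subset J$ generated by $I$.

To see this, let $\rho$ be a representation of $B$ with kernel $J$, and let $q\colon B\to B/J_0$ be the quotient map. Since $\rho(A)\cong A/I$, the derivation of \eqref{pythagoras} is valid for all $[\pi]\in Z\setminus F_{(2n)!}$. Applying (D) to $A/I$ we get
$$
\|q(b_k)\|^2\le\|b_k^*b_k+I\|\le\|\rho(b)\|^2 .
$$
Hence $\|q(b)\|\le(2n+1)\|\rho(b)\|$ on $P_n$, and taking powers as above gives $\|q(b)\|\le\|\rho(b)\|$ on $B$. Thus $J\subset J_0$. In \cite{Kw} this equality is obtained by identifying $B/J_0$ with the crossed product by a quotient bimodule.
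\end{remark}

\end{document}
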